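\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{claim*}{Claim}

\newcommand{\M}{\mathbb{M}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\NIP}{\mathrm{NIP}}
\newcommand{\fsg}{\mathrm{fsg}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\tp}{tp}

\begin{document}

\title{Shelah's expansion and NIP groups: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Chernikov, Pillay and Simon that, for a group definable in an $\NIP$ structure $M$, invariant measures and invariant types lift to Shelah's expansion $M^{\ext}$, and the components $G^{0}$, $G^{00}$, $G^{\infty}$ stay the same. The lifting comes from a counting argument, and all three components are handled by one application of Ramsey's theorem. We then give a direct proof of the Ellis group conjecture for all definably amenable $\NIP$ groups.
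\end{abstract}

\maketitle

\section{Introduction}

Newelski \cite{New09} proposed to study a definable group through the dynamics of its action on a space of types. The resulting invariants, such as minimal flows and Ellis groups, make sense in any structure, and one would like to recognize them as familiar model-theoretic objects. The test case is the comparison of the Ellis group with the compact group $G/G^{00}$. The natural setting is that of $\NIP$ theories, which include the stable and the $o$-minimal ones.

If $G$ is definable in $M$, the type space $S_G(M)$ need not be a semigroup. To obtain one, we use all \emph{externally definable} sets, that is, traces on $M$ of sets definable in an elementary extension. Naming these sets gives Shelah's expansion $M^{\ext}$, about which the basic theorem is the following.

\begin{fact}[\cite{She09}]\label{fac: Shelah}
If $\Th(M)$ is $\NIP$, then $\Th(M^{\ext})$ has quantifier elimination and is $\NIP$.
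\end{fact}

One then has to know that the expansion does not change $G$ in any essential way. Chernikov, Pillay and Simon \cite{CPS14} proved this for invariant measures and for the connected components, and identified the Ellis group with $G/G^{00}$ in five cases. Chernikov and Simon \cite{CS18} later did so for all definably amenable groups. Our aim is to prove these theorems by short and elementary arguments. We describe them in turn, with $G$ a group definable in an $\NIP$ structure $M$.

\medskip

In Section \ref{sec: approximation} we show that, in a monster model of $\Th(M^{\ext})$, every externally definable colouring has finitely many conjugates which are well approximated, on average, by definable colourings (Lemma \ref{lem: approximation}). The proof counts patterns using the Sauer--Shelah lemma. Fact \ref{fac: Shelah} follows in a few lines, so we need not assume it. The lemma is a relative of the honest definitions of \cite{CS13}, and of the theorem of Bays, Kaplan and Simon \cite{BKS21} that local types are rounded averages of compressible ones, but it uses neither.

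In Section \ref{sec: lifting} we deduce \cite[Theorem 3.17]{CPS14}.

\begin{thm*}[\ref{thm: lifting}]
Every $G(M)$-invariant measure on $S_G(M)$ extends to a $G(M)$-invariant measure on $S_G(M^{\ext})$. Every $G(M)$-invariant type in $S_G(M)$ extends to a $G(M)$-invariant type in $S_G(M^{\ext})$.
\end{thm*}

The original proof constructs invariant heirs of measures, using the theory of forking from \cite{CK12}, and then a retraction onto the finitely satisfiable measures, using honest definitions. Chernikov \cite{Che25} gives another argument for the preservation of definable amenability, in a study of externally definable groups based on honest definitions and definable measures. Here we only need to average an inequality and apply the Hahn--Banach theorem.

In Section \ref{sec: components} we turn to the connected components.

\begin{thm*}[\ref{thm: subgroups}, \ref{cor: components}]
Let $H\le G$ have bounded index. If $H$ is invariant, type-definable or definable over a small set in the sense of $\Th(M^{\ext})$, then it has the same property over $M$ in the sense of $\Th(M)$. Hence the two theories have the same $G^{\infty}$, $G^{00}$ and $G^{0}$.
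\end{thm*}

In \cite[Section 4]{CPS14} each component is treated separately, by first constructing a relative version of it in an elementary pair. For $G^{00}$ this is followed by a transfinite induction. We replace all of this by one finite combinatorial statement, Lemma \ref{lem: products}. The products used in its proof are taken from the arguments of Shelah \cite{She07} and Gismatullin \cite{Gis11} for the existence of $G^{\infty}$, which were also adapted in \cite{CPS14}.

Finally, Section \ref{sec: Ellis} is about the Ellis group $u\cM$, where $\cM$ is a minimal subflow of $S_G(M^{\ext})$ and $u\in\cM$ is an idempotent.

\begin{thm*}[\ref{thm: Ellis}]
If $G$ is definably amenable, then the canonical map $u\cM\to G/G^{00}$ is an isomorphism.
\end{thm*}

This is \cite[Theorem 1.5]{CS18}, and it contains the five cases of \cite[Theorem 1.4]{CPS14} (see Remark \ref{rem: five cases}). The proof in \cite{CS18} goes through the theory of $f$-generic types. Recently Hoffmann and Krupi\'nski \cite{HK26} gave two proofs of a generalization to tame flows. Both rest on the Hausdorffness of Ellis groups of tame flows, which comes from Glasner's structure theorem \cite{Gla18} via \cite{CGK24} and a forcing argument in \cite{BZ24}. They use \cite{CPS14} to return to $G/G^{00}$.

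We keep the outline of \cite{CS18}: Proposition \ref{prop: domination} is a form of the Baire-generic compact domination proved there, and the passage from it to the theorem follows that paper. The simplification lies in the proof of the proposition. Certain sets of return times are open because there is an invariant measure, and locally dense because the flow is minimal. Intersecting finitely many of them yields the independence property. Constructions of independent translates over a compact group are familiar in tame dynamics, see for instance \cite{FGJO21}, and the use of approximate stabilizers of measures goes back to \cite{HPP08,HP11}.

Besides the classical results already named, the three theorems use only Ramsey's theorem, the VC theorem, and the basic properties of Ellis semigroups and of the logic topology. Nothing from \cite{CPS14} or \cite{CS18} is assumed. We do not discuss the remaining results of \cite{CPS14}, such as those on definable measures and on special generic types, and we do not need them.

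\subsection*{Notation}

Throughout, $T$ is a complete $\NIP$ theory in a language $L$, $M\models T$, and $G$ is a group definable over $M$. Let $L'\supseteq L$ be the language of $M^{\ext}$ and let $T'=\Th(M^{\ext})$. Fix a strong limit cardinal $\kappa>|L'|$; \emph{small} and \emph{bounded} mean less than $\kappa$. Choose $\M'\succ M^{\ext}$ so that both $\M'$ and its $L$-reduct $\M$ are $\kappa$-saturated and strongly $\kappa$-homogeneous. A large enough special model will do \cite[Section 10.4]{Hod93}.

Definability, indiscernibility and $\equiv_M$ refer to $L$ unless $L'$ is mentioned. We write $G$ for $G(\M)$ and $\Gamma$ for $G(M)$. An externally definable set, or a finite-valued function on $M^m$ with externally definable fibres, is extended to $\M$ by means of the predicates of $L'$.

Measures are finitely additive probability measures on definable sets, or equivalently regular Borel probability measures on type spaces. The group $G$ is \emph{definably amenable} if $S_G(M)$ carries a measure invariant under the left action of $\Gamma$.

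\section{Approximating externally definable sets}\label{sec: approximation}

\begin{defn}
A \emph{colouring} is a map $c$ from an $M$-definable set $D\subseteq\M^m$ to a finite set. It is \emph{definable} if its fibres are $L(\M)$-definable, and \emph{external} if they are defined by quantifier-free $L'(\M)$-formulas. A \emph{conjugate} of $c$ is a colouring $c\circ\sigma$ with $\sigma\in\Aut(\M/M)$.
\end{defn}

Note that $\sigma$ is only required to preserve $L$. For a tuple $\bar a=(a_1,\dots,a_n)$ from $D$ we write $c(\bar a)=(c(a_1),\dots,c(a_n))$, and we let
\[
P_c(\bar a)=\{c(\sigma\bar a):\sigma\in\Aut(\M/M)\}=\{c(\bar a'):\bar a'\equiv_M\bar a\}
\]
be the set of patterns induced on $\bar a$ by the conjugates of $c$.

\begin{rem}\label{rem: VC}
Let $c$ be an external colouring.
\begin{enumerate}
\item $|P_c(a_1,\dots,a_n)|$ is bounded by a polynomial in $n$.
\item There is a finite bound on the size of a Boolean independent family of fibres of conjugates of $c$.
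\end{enumerate}
\end{rem}

\begin{proof}
A fibre of $c$ has the form $R(x,e)$, where $e$ is in $\M$ and $R(x,z)\in L'$ names the trace on $M$ of an instance of some $\phi(x,z,y)\in L$. For every $n$ the sentence
\[
\forall x_1\dots x_n\,\forall z\,\exists y\ \bigwedge_{i\le n}\bigl(R(x_i,z)\leftrightarrow\phi(x_i,z,y)\bigr)
\]
holds in $M^{\ext}$, hence in $\M'$. So on each finite set the fibre agrees with an instance of $\phi(x;z,y)$, and the same is true of its images under $\Aut(\M/M)$. There are finitely many fibres and $T$ is $\NIP$. This gives (2), and (1) follows by the Sauer--Shelah lemma \cite[Lemma 6.4]{Sim15}.
\end{proof}

\begin{lem}\label{lem: approximation}
Let $c:D\to F$ be an external colouring and let $\varepsilon>0$. There are conjugates $c_1,\dots,c_N$ of $c$ and definable colourings $d_1,\dots,d_N:D\to F$ such that
\[
|\{j\le N: c_j(x)\ne d_j(x)\}|\le\varepsilon N\quad\text{for every }x\in D.
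\]
\end{lem}

\begin{proof}
There is a finite tuple $\bar a$ from $D$ such that
\[
|P_c(\bar a x)|\le(1+\varepsilon)|P_c(\bar a)|\quad\text{for all }x\in D.
\]
Otherwise, adding one point at a time would produce exponentially many patterns, contrary to Remark \ref{rem: VC}(1). List $P_c(\bar a)$ as $s_1,\dots,s_N$. Choose $\sigma_j\in\Aut(\M/M)$ with $c(\sigma_j\bar a)=s_j$, and put $c_j=c\circ\sigma_j$.

Fix $x\in D$. Each $s_j$ has at least one extension in $P_c(\bar ax)$, namely by the colour $c_j(x)$. So for all but at most $\varepsilon N$ indices $j$ this is its only extension. For such $j$ we have
\[
\bar yz\equiv_M\bar ax\ \text{ and }\ c(\bar y)=s_j\quad\Longrightarrow\quad c(z)=c_j(x).
\]
By saturation of $\M'$, the first hypothesis can be weakened to a single formula $\theta_j(\bar y,z)\in\tp(\bar ax/M)$. If $z\in D$ satisfies $\theta_j(\bar a,z)$, then $\theta_j(\sigma_j\bar a,\sigma_jz)$ holds, and therefore $c_j(z)=c_j(x)$. Taking the conjunction of these formulas, we find an $M\bar a$-definable subset of $D$ containing $x$ on which all but at most $\varepsilon N$ of the $c_j$ are constant.

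By saturation finitely many such sets cover $D$, and we may shrink them to a definable partition. Let $d_j$ agree with $c_j$ on each part where $c_j$ is constant, and let it take an arbitrary constant value on the other parts.
\end{proof}

The lemma yields Shelah's theorem in the same way as honest definitions do in \cite{CS13}.

\begin{proof}[Proof of Fact \ref{fac: Shelah}]
Let $X\subseteq M^{m+1}$ be externally definable. Apply the lemma to its indicator function $c$ with $\varepsilon=1/3$. Let $Y\subseteq\M^{m+1}$ be the definable set on which more than half of the $d_j$ equal $1$. Every $c_j$ agrees with $c$ on $M^{m+1}$, so $X\subseteq Y$. Conversely, suppose that $(a,b)\in Y$ with $a\in M^m$. Then $c_j(a,b)=1$ for some $j$, that is, $c(a,\sigma_jb)=1$. As $M^{\ext}\prec\M'$, the tuple $a$ lies in the projection of $X$.

Thus the projection of $X$ is the trace on $M^m$ of the projection of $Y$, and quantifier elimination follows. The proof of Remark \ref{rem: VC} shows that the predicates of $L'$ are $\NIP$.
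\end{proof}

In particular, every $L'(\M)$-definable colouring is external.

\section{Extending invariant measures and types}\label{sec: lifting}

\begin{thm}\label{thm: lifting}
\begin{enumerate}
\item Every $\Gamma$-invariant measure $\mu$ on $S_G(M)$ extends to a $\Gamma$-invariant measure on $S_G(M^{\ext})$.
\item Every $\Gamma$-invariant type $p\in S_G(M)$ extends to a $\Gamma$-invariant type in $S_G(M^{\ext})$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $V$ be the vector space of finite-valued functions $\Gamma\to\mathbb R$ with externally definable fibres, and let $V_0$ be the subspace of $M$-definable ones. For $h\in V_0$ write $\mu(h)$ for its integral. Let $B\subseteq V$ be spanned by the functions $x\mapsto f(x)-f(gx)$ with $f\in V$ and $g\in\Gamma$.

\begin{claim*}
If $h\in V_0$, $b\in B$ and $h\le b$, then $\mu(h)\le0$.
\end{claim*}

\begin{proof}
We have $f_1,\dots,f_k\in V$ and $g_1,\dots,g_k\in\Gamma$ such that
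\begin{equation}\label{eq: coboundary}
h(x)\le\sum_{i\le k}\bigl(f_i(x)-f_i(g_ix)\bigr)
\end{equation}
on $\Gamma$, and hence on $G$. Let $R$ bound all the $|f_i|$, let $\varepsilon>0$, and apply Lemma \ref{lem: approximation} to $c=(f_1,\dots,f_k):G\to[-R,R]^k$.

Since $h$ and the $g_i$ are defined over $M$, inequality \eqref{eq: coboundary} remains true when $c$ is replaced by any $c_j$. So it remains true for the average $\frac1N\sum_jc_j$. The definable function $(f_1',\dots,f_k')=\frac1N\sum_jd_j$ differs from this average by at most $2R\varepsilon$ in each coordinate. Therefore
\[
h(x)\le\sum_{i\le k}\bigl(f'_i(x)-f'_i(g_ix)\bigr)+4kR\varepsilon\quad\text{for all }x\in G.
\]
This is an $L(M)$-definable condition on the parameters of the $f'_i$, so we may choose those parameters in $M$. Integrating against the invariant measure $\mu$ gives $\mu(h)\le4kR\varepsilon$, and $\varepsilon$ was arbitrary.
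\end{proof}

For $f\in V$ put $s(f)=\inf_{b\in B}\sup_\Gamma(f-b)$. Applying the claim to $h-\sup_\Gamma(h-b)$ shows that $\mu(h)\le s(h)$ for $h\in V_0$. In particular $s(0)\ge 0$, so $s$ is finite, and it is clearly sublinear. By the Hahn--Banach theorem, $\mu$ extends to a linear functional $\mu'\le s$ on $V$. It is positive because $s(f)\le\sup_\Gamma f$, and it vanishes on $B$ because $s\le0$ there. Its values on indicator functions give the required measure.

\smallskip
(2) Let $\theta(x)\in p$, let $g_1,\dots,g_k\in\Gamma$, and let $c$ be an externally definable colouring of $\Gamma$. We show that the set
\begin{equation}\label{eq: mono}
\{x\in\Gamma:\theta(x)\text{ and }c(x)=c(g_1x)=\dots=c(g_kx)\}
\end{equation}
is nonempty. If it is empty, then so is the corresponding subset of $G$, both for $c$ and for each of its conjugates. Apply Lemma \ref{lem: approximation} with $\varepsilon<1/(k+1)$. For every $x\in G$ there is a $j$ such that $c_j$ and $d_j$ agree at all of $x,g_1x,\dots,g_kx$. So \eqref{eq: mono} is also empty, in $G$, for the definable colouring $d=(d_1,\dots,d_N)$.

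As before, we may choose the parameters of $d$ in $M$. Some fibre $X$ of $d$ then belongs to $p$. By invariance, $p$ contains $\theta\cap X\cap\bigcap_ig_i^{-1}X$. This set is therefore nonempty, a contradiction.

The sets \eqref{eq: mono} are externally definable and form a downward directed family, so some $p'\in S_G(M^{\ext})$ contains them all. Clearly $p'$ extends $p$. Taking for $c$ the indicator function of an externally definable set $A$, we see that $A\in p'$ if and only if $g^{-1}A\in p'$, for each $g\in\Gamma$.
\end{proof}

\section{Subgroups of bounded index and connected components}\label{sec: components}

\subsection{A lemma on products}

\begin{lem}\label{lem: products}
Let $c$ be an external colouring of $G$, and let $(g_i)_{i<\omega}$ be an $M$-indiscernible sequence in $G$. Then $c(ag_0b)=c(ag_1b)$ for some $a,b\in G$.
\end{lem}

\begin{proof}
Suppose not. For $i<j$, some $\sigma\in\Aut(\M/M)$ sends $(g_i,g_j)$ to $(g_0,g_1)$. The conjugate $c_{i,j}=c\circ\sigma$ satisfies
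\[
c_{i,j}(ag_ib)\ne c_{i,j}(ag_jb)\quad\text{for all }a,b\in G.
\]
Fix $n$. Given indices $j_0<\dots<j_n$, define for each $t<n$ two colours
\[
u_t=c_{j_t,j_{t+1}}(a\,g_{j_t}\,b),\qquad v_t=c_{j_t,j_{t+1}}(a\,g_{j_{t+1}}\,b),
\]
where $a=g_{j_0}\cdots g_{j_{t-1}}$ and $b=g_{j_{t+2}}\cdots g_{j_n}$. Then $u_t\ne v_t$. By Ramsey's theorem, after passing to an infinite set of indices and renumbering, we may assume that the list $(u_t,v_t)_{t<n}$ does not depend on $j_0<\dots<j_n$.

For $\eta\in\{0,1\}^n$ let
\[
w_\eta=g_{\eta(0)}\,g_{2+\eta(1)}\cdots g_{2(n-1)+\eta(n-1)}.
\]
Fix $t<n$. The indices occurring in $w_\eta$, together with $2t$ and $2t+1$, form a sequence $j_0<\dots<j_n$ with $j_t=2t$ and $j_{t+1}=2t+1$. Hence $c_{2t,2t+1}(w_\eta)$ is $u_t$ if $\eta(t)=0$, and is $v_t$ if $\eta(t)=1$. So the $n$ fibres $c_{2t,2t+1}^{-1}(u_t)$ are Boolean independent. For large $n$ this contradicts Remark \ref{rem: VC}(2).
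\end{proof}

\subsection{$G^{0}$, $G^{00}$ and $G^{\infty}$}

\begin{thm}\label{thm: subgroups}
Let $H\le G$ have bounded index and be $\Aut(\M'/A)$-invariant, where $A$ is small. Then $H$ is $\Aut(\M/M)$-invariant. If $H$ is $L'$-type-definable (respectively $L'$-definable) over $A$, then it is $L$-type-definable (respectively $L$-definable) over $M$.
\end{thm}

\begin{proof}
The normal subgroup $H_0=\bigcap_{g\in G}gHg^{-1}$ is $\Aut(\M'/A)$-invariant. It has bounded index, since $G/H_0$ acts faithfully on $G/H$. Enlarge $A$ so that it contains $M$ and meets every coset of $H_0$. Then $\Aut(\M'/A)$ fixes each coset, so elements with the same $L'$-type over $A$ have the same image in $G/H_0$.

Let $(g_i)_{i<\omega}$ be an $M$-indiscernible sequence in $G$. Any finite set of $L'(A)$-formulas determines an external colouring of $G$. By Lemma \ref{lem: products} and saturation of $\M'$, there are $a,b\in G$ such that $ag_0b$ and $ag_1b$ have the same $L'$-type over $A$. Cancelling $a$ and $b$ in the group $G/H_0$, we get $g_0H_0=g_1H_0$.

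Now let $g\equiv_Mg'$ be elements of $G$. There is an infinite sequence $I$ such that $g^\frown I$ and $g'^\frown I$ are both $M$-indiscernible: take a Morley sequence over $Mgg'$ of a global coheir of $\tp(g/M)$. Hence $gH_0=g'H_0$. As $H$ is a union of cosets of $H_0$, membership of $g$ in $H$ depends only on $\tp(g/M)$. This is the first assertion.

If $H$ is $L'$-type-definable over $A$, then the set of $L$-types over $M$ of its elements is a continuous image of a compact set of $L'$-types over $A$, so it is closed in $S_G(M)$. By the first assertion, $H$ is the set of realizations of these types. If $H$ is $L'$-definable, the same applies to $G\setminus H$, and the set is clopen.
\end{proof}

The components $G^0$, $G^{00}$ and $G^{\infty}$ are the intersections of the subgroups of bounded index which are respectively definable, type-definable and invariant over $M$. In an $\NIP$ theory one gets the same groups over any small set over which $G$ is defined \cite{She08,Gis11}, so these are the usual components.

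\begin{cor}\label{cor: components}
Each of $G^0$, $G^{00}$, $G^{\infty}$ is the same in $\M$ and in $\M'$. Every externally definable subgroup of $G(M)$ of finite index is definable in $M$.
\end{cor}

\begin{proof}
By Theorem \ref{thm: subgroups}, we are intersecting the same families of subgroups in the two structures. For the last statement, apply the theorem to the extension of the subgroup to $\M'$.
\end{proof}

\section{Minimal flows and the Ellis group conjecture}\label{sec: Ellis}

\subsection{Background}

Write $S=S_G(M^{\ext})$ and $K=G/G^{00}$. We regard $\Gamma$ as a dense subset of $S$, and we identify externally definable subsets of $\Gamma$ with clopen subsets of $S$. The following is standard; see \cite{New09,GPP14}, \cite{Aus88} and \cite[Chapter 8]{Sim15}.

\begin{fact}\label{fac: dynamics}
\begin{enumerate}
\item For $A\subseteq S$ clopen and $p\in S$, the set $\{g\in\Gamma:p\in gA\}$ is externally definable.
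\item The action of $\Gamma$ on $S$ extends to a semigroup operation on $S$ for which all the maps $r\mapsto rq$ are continuous. The minimal subflows $\cM$ of $S$ are its minimal left ideals. Each contains an idempotent, and for every idempotent $u\in\cM$ the set $u\cM$ is a group with identity $u$.
\item With the logic topology, $K$ is a compact Hausdorff group. The map $\pi:S\to K$ which sends the type of $g\in G$ to $gG^{00}$ is a well-defined continuous surjective homomorphism of semigroups.
\end{enumerate}
\end{fact}

We also need the VC theorem, in the form given in \cite[Section 4]{HP11}.

\begin{fact}\label{fac: VC theorem}
Let $\nu(x)$ be a measure over a model $N$ of an $\NIP$ theory, $\phi(x,y)$ a formula and $\varepsilon>0$. Then there are $p_1,\dots,p_n\in S_x(N)$ such that for all $b$ in $N$,
\[
\Bigl|\nu(\phi(x,b))-\tfrac1n\bigl|\{i:\phi(x,b)\in p_i\}\bigr|\Bigr|\le\varepsilon .
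\]
\end{fact}

\subsection{Continuity of translation}

\begin{lem}\label{lem: continuity}
Let $\nu$ be a $\Gamma$-invariant measure on $S$, let $A\subseteq S$ be clopen, and let $\varepsilon>0$. There is an open neighbourhood $W$ of $1$ in $K$ such that $\nu(gA\mathbin\triangle A)<\varepsilon$ for all $g\in\Gamma$ with $\pi(g)\in W$.
\end{lem}

\begin{proof}
The function $\delta(g,h)=\nu(gA\mathbin\triangle hA)$ is a left-invariant pseudometric on $\Gamma$. By Fact \ref{fac: VC theorem}, applied in $T'$, it is a uniform limit of functions of the form
\[
(g,h)\mapsto\tfrac1n|\{i:p_i\in gA\mathbin\triangle hA\}|,\qquad p_1,\dots,p_n\in S.
\]
Such a function depends only on the colours of $g$ and $h$ under the colouring $g\mapsto\{i:p_i\in gA\}$, which is externally definable by Fact \ref{fac: dynamics}(1). So $\delta$ extends continuously to $S\times S$, and the extension vanishes on the diagonal.

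Define $\delta$ on $G\times G$ by evaluating it on $L'$-types over $M$. It is still a left-invariant pseudometric, since the axioms are closed conditions on types in $S_{G^3}(M^{\ext})$, where $\Gamma^3$ is dense. Thus $H=\{g\in G:\delta(g,1)=0\}$ is an $L'$-type-definable subgroup. Elements with the same $L'$-type over $M$ lie in the same left coset of $H$, so its index is bounded. By Corollary \ref{cor: components}, $G^{00}\subseteq H$.

It follows that the compact set $Z=\{p\in S:\delta(p,1)\ge\varepsilon\}$ satisfies $1\notin\pi(Z)$. Take $W=K\setminus\pi(Z)$.
\end{proof}

\subsection{Generic domination}

\begin{prop}\label{prop: domination}
Assume that $G$ is definably amenable. Let $\cM\subseteq S$ be a minimal subflow, partitioned into clopen sets $U_0$ and $U_1$. Then the closed set $\pi(U_0)\cap\pi(U_1)$ has empty interior in $K$.
\end{prop}

\begin{proof}
Theorem \ref{thm: lifting} gives an invariant measure on $S$. Pushing it forward along $r\mapsto rq$, for some $q\in\cM$, we get an invariant measure $\nu$ concentrated on $\cM$. Every nonempty clopen subset of $\cM$ has positive measure, because finitely many of its translates cover $\cM$. Clopen subsets of $\cM$ are traces of clopen subsets of $S$, so Lemma \ref{lem: continuity} applies to them.

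Give $\Gamma$ the group topology pulled back from $K$ by $\pi$. For clopen $A,C\subseteq\cM$ let
\[
N(A,C)=\{g\in\Gamma:gA\cap C\ne\emptyset\}.
\]

\begin{claim*}
$N(A,C)$ is open in $\Gamma$, and the closure of its image in $K$ contains $\pi(C)\pi(A)^{-1}$.
\end{claim*}

\begin{proof}
Let $g\in N(A,C)$, so that $\varepsilon=\nu(gA\cap C)>0$. By Lemma \ref{lem: continuity}, all $h$ close to $1$ satisfy $\nu(ghA\mathbin\triangle gA)=\nu(hA\mathbin\triangle A)<\varepsilon$, and hence $gh\in N(A,C)$.

Next let $p\in C$ and $q\in A$. By minimality there is a net $(g_i)$ in $\Gamma$ with $g_iq\to p$. Eventually $g_i\in N(A,C)$, and $\pi(g_i)=\pi(g_iq)\pi(q)^{-1}$ converges to $\pi(p)\pi(q)^{-1}$.
\end{proof}

Suppose that $\pi(U_0)\cap\pi(U_1)$ contains a nonempty open set $O$. By continuity there are a nonempty clopen $C\subseteq\cM$ and an open neighbourhood $W$ of $1$ in $K$ with $W^{-1}\pi(C)\subseteq O$. Let $\Gamma_W=\{g\in\Gamma:\pi(g)\in W\}$, a nonempty open subset of $\Gamma$.

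Let $D\subseteq C$ be nonempty and clopen, and let $e\in\{0,1\}$. From $W^{-1}\pi(D)\subseteq\pi(U_e)$ we get $W\subseteq\pi(D)\pi(U_e)^{-1}$. By the claim, $N(U_e,D)\cap\Gamma_W$ is open and dense in $\Gamma_W$. A finite intersection of dense open sets is nonempty. So, given finitely many nonempty clopen subsets of $C$, there is a single $g\in\Gamma$ such that each of them meets both $gU_0$ and $gU_1$.

Starting from $C$ and repeatedly splitting all the pieces obtained so far, we find $g_1,g_2,\ldots\in\Gamma$ such that the sets $g_iU_0$ are Boolean independent. Write $U_0=A\cap\cM$ with $A\subseteq\Gamma$ externally definable. Then the translates $g_iA$ are Boolean independent too, which contradicts $\NIP$.
\end{proof}

\subsection{Proof of the conjecture}

\begin{thm}\label{thm: Ellis}
Assume that $G$ is definably amenable. For every minimal subflow $\cM\subseteq S$ and every idempotent $u\in\cM$, the restriction of $\pi$ to $u\cM$ is an isomorphism onto $G/G^{00}$.
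\end{thm}

\begin{proof}
Since $u$ is idempotent, $\pi(u)=1$. For $r\in S$ we have $uru\in u\cM$ and $\pi(uru)=\pi(r)$, so the restriction is onto.

Let $p\in u\cM$ with $\pi(p)=1$. For each clopen $U\subseteq\cM$ consider the closed set
\[
F_U=\{r\in S: rp\in U\Leftrightarrow ru\in U\}.
\]
As $\pi(rp)=\pi(ru)=\pi(r)$, it contains every $r$ such that $\pi(r)\notin\pi(U)\cap\pi(\cM\setminus U)$. By Proposition \ref{prop: domination}, finitely many sets of the form $\pi(U)\cap\pi(\cM\setminus U)$ cannot cover $K$. So the sets $F_U$ have the finite intersection property, and some $r$ lies in all of them. This means that $rp=ru$. Using $up=p$, we get $(uru)p=urp=uru$. Cancelling in the group $u\cM$ gives $p=u$.
\end{proof}

\begin{rem}\label{rem: five cases}
The groups covered by \cite[Theorem 1.4]{CPS14} are those which are definably extremely amenable, are $\fsg$, have a definable $f$-generic type, or are definably amenable and either dp-minimal or definable in an $o$-minimal expansion of a real closed field. All of them are definably amenable, so Theorem \ref{thm: Ellis} applies. In the first case an invariant type is an invariant measure. In the next two cases there is a global type all of whose translates are invariant over a fixed small model, and in an $\NIP$ theory this is equivalent to definable amenability \cite[5.10, 5.11]{HP11}.
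\end{rem}

\begin{thebibliography}{FGJO21}

\bibitem[Aus88]{Aus88}
J.~Auslander.
\newblock {\em Minimal flows and their extensions}.
\newblock North-Holland Mathematics Studies 153, North-Holland, 1988.

\bibitem[BKS21]{BKS21}
M.~Bays, I.~Kaplan, and P.~Simon.
\newblock Density of compressible types and some consequences.
\newblock arXiv:2107.05197, 2021.

\bibitem[BZ24]{BZ24}
G.~Basso and A.~Zucker.
\newblock Topological groups with tractable minimal dynamics.
\newblock Preprint, 2024.

\bibitem[CGK24]{CGK24}
A.~Chernikov, K.~Gannon, and K.~Krupi\'nski.
\newblock Definable convolution and idempotent Keisler measures III. Generic stability, generic transitivity, and revised Newelski's conjecture.
\newblock Preprint, 2024.

\bibitem[Che25]{Che25}
A.~Chernikov.
\newblock Externally definable fsg groups in NIP theories.
\newblock arXiv:2506.23265, 2025.

\bibitem[CK12]{CK12}
A.~Chernikov and I.~Kaplan.
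\newblock Forking and dividing in $\mathrm{NTP}_2$ theories.
\newblock {\em J. Symbolic Logic}, 77:1--20, 2012.

\bibitem[CPS14]{CPS14}
A.~Chernikov, A.~Pillay, and P.~Simon.
\newblock External definability and groups in NIP theories.
\newblock {\em J. London Math. Soc. (2)}, 90:213--240, 2014. arXiv:1307.4794.

\bibitem[CS13]{CS13}
A.~Chernikov and P.~Simon.
\newblock Externally definable sets and dependent pairs.
\newblock {\em Israel J. Math.}, 194:409--425, 2013.

\bibitem[CS18]{CS18}
A.~Chernikov and P.~Simon.
\newblock Definably amenable NIP groups.
\newblock {\em J. Amer. Math. Soc.}, 31:609--641, 2018.

\bibitem[FGJO21]{FGJO21}
G.~Fuhrmann, E.~Glasner, T.~J\"ager, and C.~Oertel.
\newblock Irregular model sets and tame dynamics.
\newblock {\em Trans. Amer. Math. Soc.}, 374:3703--3734, 2021.

\bibitem[Gis11]{Gis11}
J.~Gismatullin.
\newblock Model theoretic connected components of groups.
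\newblock {\em Israel J. Math.}, 184:251--274, 2011.

\bibitem[Gla18]{Gla18}
E.~Glasner.
\newblock The structure of tame minimal dynamical systems for general groups.
\newblock {\em Invent. Math.}, 211:213--244, 2018.

\bibitem[GPP14]{GPP14}
J.~Gismatullin, D.~Penazzi, and A.~Pillay.
\newblock On compactifications and the topological dynamics of definable groups.
\newblock {\em Ann. Pure Appl. Logic}, 165:552--562, 2014.

\bibitem[HK26]{HK26}
D.~M. Hoffmann and K.~Krupi\'nski.
\newblock On tame amenable flows and generalized Newelski's conjecture.
\newblock arXiv:2610.33830, 2026.

\bibitem[Hod93]{Hod93}
W.~Hodges.
\newblock {\em Model theory}.
\newblock Cambridge University Press, 1993.

\bibitem[HP11]{HP11}
E.~Hrushovski and A.~Pillay.
\newblock On NIP and invariant measures.
\newblock {\em J. Eur. Math. Soc.}, 13:1005--1061, 2011.

\bibitem[HPP08]{HPP08}
E.~Hrushovski, Y.~Peterzil, and A.~Pillay.
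\newblock Groups, measures, and the NIP.
\newblock {\em J. Amer. Math. Soc.}, 21:563--596, 2008.

\bibitem[New09]{New09}
L.~Newelski.
\newblock Topological dynamics of definable group actions.
\newblock {\em J. Symbolic Logic}, 74:50--72, 2009.

\bibitem[She07]{She07}
S.~Shelah.
\newblock Definable groups for dependent and 2-dependent theories.
\newblock arXiv:math/0703045, 2007.

\bibitem[She08]{She08}
S.~Shelah.
\newblock Minimal bounded index subgroup for dependent theories.
\newblock {\em Proc. Amer. Math. Soc.}, 136:1087--1091, 2008.

\bibitem[She09]{She09}
S.~Shelah.
\newblock Dependent first order theories, continued.
\newblock {\em Israel J. Math.}, 173:1--60, 2009.

\bibitem[Sim15]{Sim15}
P.~Simon.
\newblock {\em A guide to NIP theories}.
\newblock Lecture Notes in Logic 44, Cambridge University Press, 2015.

\end{thebibliography}

\end{document}
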